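\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fT}{\mathfrak T}
\newcommand{\cone}[1]{\langle #1\rangle}

\begin{document}

\title[Limit Sets of Empirical Measures]{Limit Sets of Empirical Measures\\ in One-Dimensional Intermittent Maps}
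\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study full branch interval maps with finitely many neutral fixed points, assuming neither regular variation nor any relation between the fixed points. We give a formula for the set of limit points of the empirical measures of Lebesgue almost every point. We then determine exactly which subsets of the simplex spanned by the Dirac masses at the fixed points arise in this way. The answer is the same for $C^3$ and $C^\infty$ maps, where it includes every connected subcomplex, and with three or more fixed points it is strictly larger for $C^2$ maps. Finally we show that all these behaviours are intermingled.
\end{abstract}

\maketitle

\section{Introduction}

We describe the almost sure statistical behaviour of interval maps whose neutral fixed points have arbitrary form. We begin with an overview of the results and of earlier work. Section~\ref{sec:results} contains the definitions and precise statements, Section~\ref{sec:induced} collects the properties of the induced map, and Sections~\ref{sec:formula}--\ref{sec:construction} contain the proofs.

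\subsection{Overview of Results}

Let $f$ be a map of $[0,1]$ with $d\ge2$ full increasing branches and fixed points $\xi_1,\dots,\xi_d$. Let $\mathcal L(x)$ be the set of weak-star limit points of the empirical measures
\[
\mu_n(x):=\frac1n\sum_{k=0}^{n-1}\delta_{f^k(x)}.
\]
A measure is \emph{physical}, with full basin, if it is the limit of $\mu_n(x)$ for Lebesgue almost every $x$. The map is \emph{non-statistical} if $\mu_n(x)$ diverges for almost every $x$. We write $\Delta$ for the simplex of probability vectors in $\mathbb R^d$, and $\nu_p:=\sum_ip_i\delta_{\xi_i}$ for $p\in\Delta$.

Coates and Luzzatto \cite{CL} classified the possible behaviours for a family of maps with two branches, given by exact power laws near the fixed points and near the discontinuity. We work with a class $\fG$ which contains their family. It also contains the class $\fT$ of \emph{all} full branch maps whose branches have Lipschitz derivative, greater than $1$ away from the fixed points. We write $\fT^r$ for the maps in $\fT$ with $C^r$ branches. No asymptotic form is prescribed at the fixed points of these maps. They may be flat, and their relative strength may oscillate from one scale to the next.

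\begin{maintheorem}\label{thmA}
Let $f\in\fG$. Either $f$ has an ergodic invariant probability equivalent to Lebesgue, or
\[
\mathcal L(x)=\{\nu_p:p\in L(f)\}\quad\text{for Lebesgue almost every }x,
\]
where $L(f)\subset\Delta$ is the set given by formula \eqref{eq:formula}. It is a union of faces of $\Delta$ and of cones over faces, selected by the divergence of explicit series built from the return time distribution.
\end{maintheorem}

In particular the trichotomy of \cite{CL} holds throughout $\fG$.

\begin{maintheorem}\label{thmB}
Every $f\in\fG$ has a physical measure equivalent to Lebesgue, or has a physical measure $\delta_{\xi_j}$, or is non-statistical. An integral test decides between the three cases.
\end{maintheorem}

For $d=2$ the limit set is a point or a segment. For $d\ge3$ it can be far more complicated, and we can say exactly how complicated. Consider closed polygons in $\Delta$ each of whose sides heads towards a vertex. In Definition~\ref{def:cycle} we attach simplices to such polygons and call the Hausdorff limits of the resulting sets \emph{admissible}. They are \emph{anchored} if the polygons can be taken to pass through a vertex.

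\begin{maintheorem}\label{thmC}
Let $L\subset\Delta$ be compact and non-empty.

1) $L=L(f)$ for some $f\in\fG$ $\iff$ $L=L(f)$ for some $f\in\fT^2$ $\iff$ $L$ is admissible.

2) $L=L(f)$ for some $f\in\fT^3$ $\iff$ $L=L(f)$ for some $f\in\fT^\infty$ $\iff$ $L$ is anchored.
\end{maintheorem}

Every connected union of faces of $\Delta$ is anchored. So the empirical measures of a $C^\infty$ map can accumulate, almost surely, exactly on a circle, a sphere or a torus. For $d\ge3$ some admissible sets are not anchored, so the regularity of the map matters.

Our last result extends the intermingling discovered in \cite{CL} from the type of the physical measure to the whole limit set.

\begin{maintheorem}\label{thmD}
For every admissible $L$, the maps with $L(f)=L$ are $C^1$-dense among the maps in $\fT$ whose fixed points are all neutral. For every anchored $L$, they are $C^\infty$-dense among the maps in $\fT^\infty$ which are tangent to the identity to infinite order at every fixed point.
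\end{maintheorem}

\subsection{Physical Measures and Limit Sets}

\subsubsection{Two neutral fixed points}
The ergodic theory of maps such as those in $\fT$ goes back to Thaler \cite{Tha80,Tha83}. The almost sure behaviour of the ratio of the times spent near two neutral fixed points was studied by Inoue \cite{Ino} and by Aaronson, Thaler and Zweim\"uller \cite{ATZ}. The latter extended to continued fraction mixing processes an integral test in the tradition of Kesten \cite{Kes} and Erickson \cite{Eri}. The test in Theorem~\ref{thmB} is that of \cite[Theorem~4]{ATZ}, and we regard Theorem~\ref{thmB} as an extension of their work. Critical points and singularities were included in \cite{CLM,CL}.

\subsubsection{Three or more neutral fixed points}
Coates, Melbourne and Talebi \cite{CMT} proved that the limit set is all of $\Delta$ when the excursions to the fixed points have tails asymptotic to $c_it^{-\alpha}$ with $\alpha<1$. Their proof uses the arcsine law of Sera and Yano \cite{SY}.

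The closest work to ours is that of Coates and Schindler \cite{CS}, who settled the case $\alpha=1$. There the limit set is a star of segments joining one point to the vertices. Using the trimmed strong law of \cite{AN}, they also treat tails $\ell_i(t)/t$ with $\ell_i$ slowly varying, when the ratios $\ell_i/\sum_j\ell_j$ converge and all the fixed points have the same trimming number, as well as one family of unequal tails. They remark that their theorems need not describe all possible limit sets. All the sets found in these papers are star-shaped. Related questions on the asymptotic directions of random walks are studied in \cite{LW}.

\subsubsection{Method}
The picture of an orbit as a deterministic drift plus a few long excursions comes from the theory of trimmed sums and from \cite{CS}. In our setting there is no limit law, the drift need not converge, and no fixed number of excursions can be trimmed. Instead we separate long from short excursions at a \emph{random} scale. The probability that this scale is very small is exponentially small, which outweighs the polynomial cost of changing scale.

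Our use of the Borel--Cantelli lemma for long excursions follows \cite{ATZ,CL}. Tails which dominate in turn were used to build examples in \cite{Zwe,ATZ}. We do not consider maps with non-full branches or with infinitely many neutral fixed points.

\section{Statement of Results}\label{sec:results}

\subsection{Full Branch Maps}

Let $I_1,\dots,I_d$ be open intervals which partition $[0,1]$ up to a finite set, ordered from left to right.

\begin{description}
\item[(A0)] Each $f|_{I_i}$ is an increasing $C^1$ diffeomorphism onto $(0,1)$, and its continuous extension to $\overline I_i$ has exactly one fixed point $\xi_i$.
\end{description}

Write $[i_0\dots i_n]$ for the interval of points $x$ with $f^k(x)\in I_{i_k}$ for $0\le k\le n$, and let $Y:=\bigcup_{i\ne j}[ij]$. On $[i\,j^n k]$, where $i\ne j$ and $j\neq k$, set
\[
\kappa:=j,\qquad \tau:=n,\qquad F:=f^n .
\]
Then $F$ is the first return map to $Y$, and it maps the \emph{branch} $[i\,j^nk]$ onto $[jk]$. Between two returns the orbit makes a \emph{run} of \emph{type} $\kappa$ and \emph{length} $\tau$.

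\begin{description}
\item[(A1)] There are $\lambda_0>1$ and $D>0$ such that, on every branch, $F'\ge\lambda_0$ and $|\log F'(x)-\log F'(y)|\le D|F(x)-F(y)|$.
\item[(A2)] For every $\eta>0$ there is $c>0$ such that, for all $i$, all large $t$ and all intervals $W\subset(0,t]$ of length at least $\eta t$,
\[
\Leb(\kappa=i,\ \tau\in W)\ge c\,\Leb(\kappa=i,\ t<\tau\le2t).
\]
\end{description}

Let $\fG$ be the class of maps satisfying (A0)--(A2). Condition (A2) says that shorter runs are not much less likely than longer ones. It holds whenever $\Leb(\kappa=i,\tau=n)$ is comparable to a non-increasing sequence, and whenever the tails are regularly varying with negative index.

Let $\fT$ be the class of maps satisfying (A0) whose branches extend to $\overline I_i$ with Lipschitz derivative and satisfy $f'>1$ on $\overline I_i\setminus\{\xi_i\}$. The fixed point $\xi_i$ is \emph{neutral} if $f'(\xi_i)=1$. Regularity and distances always refer to the extended branches. We check in Section~\ref{sec:examples} that $\fG$ contains $\fT$ and the family of \cite{CL}.

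\subsection{The limit set}

For $f\in\fG$ the map $F$ has an invariant probability $\mu$ whose density $h$ is bounded above and below (Proposition~\ref{prop:mixing}). Let $\Pi$ be the law of $(\kappa,\tau)$ under $\mu$, and write $\Pi_i(W):=\Pi(\{i\}\times W)$.

We use the $\ell^1$ norm on $\mathbb R^d$. Let $e_1,\dots,e_d$ be the vertices of $\Delta$. For $J\subset\{1,\dots,d\}$ let $\Delta_J$ be the face spanned by $\{e_i:i\in J\}$, and let $\cone{q,J}$ be the convex hull of $\{q\}\cup\Delta_J$. Define
\begin{gather*}
m(t):=\int\min\{\tau,t\}\,d\mu,\qquad U(t):=\frac t{m(t)},\qquad M(t):=\int_{\{\tau\le t\}}\tau\, e_\kappa\,d\mu\in\mathbb R^d,\\
q(t):=\frac{M(t)}{|M(t)|},\qquad \theta(t):=\frac{|M(t)|}{m(t)},\qquad a_i(t):=U(t)\Pi_i(t,\infty),\qquad b_i(t):=U(t)\Pi_i(t,2t].
\end{gather*}
Roughly, $U(t)$ runs are completed by time $t$. The short ones produce a drift in the direction $q(t)$. The number $b_i(t)$ is the chance of completing a run of type $i$ of length about $t$, and $a_i(t)$ is the chance of starting one at least that long. Note that $\theta+\sum_ia_i=1$ and $b_i\le a_i$.

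A \emph{scale} is a number $t\in\{1,2,4,\dots\}$, and sums over $t$ always run over scales. A scale is \emph{light} if $\theta(t)\ge1/2$ and \emph{heavy} otherwise. Define the weights
\[
w_\emptyset:=1,\qquad w_J:=\sum_{j\in J}a_j\prod_{i\in J\setminus\{j\}}b_i,\qquad
w_J^*:=\begin{cases}b_j&\text{if }J=\{j\},\\ w_J&\text{if }|J|\ge2.\end{cases}
\]
Let $\cC$ be the family of non-empty sets $J$ with $\sum_tw_J^*(t)=\infty$. For every $J$, including $J=\emptyset$, define the compact set
\[
K_J:=\Bigl\{q\in\Delta:\ \sum_{t\text{ light},\ |q(t)-q|<\eta}w_J(t)=\infty\ \text{ for every }\eta>0\Bigr\}.
\]
Finally let
\begin{equation}\label{eq:formula}
L(f):=\bigcup_{J\in\cC}\Delta_J\ \cup\ \bigcup_J\bigcup_{q\in K_J}\cone{q,J}.
\end{equation}
The notation $L(f)$ always carries the assumption $\int\tau\,d\mu=\infty$.

\begin{thm}\label{thm:formula}
If $f\in\fG$ and $\int\tau\,d\mu=\infty$, then $\mathcal L(x)=\{\nu_p:p\in L(f)\}$ for Lebesgue almost every~$x$.
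\end{thm}

Let $V$ be the set of $j$ with $\sum_tb_j(t)=\infty$, or equivalently with $\int_{\{\kappa=j\}}U(\tau)\,d\mu=\infty$.

\begin{thm}\label{thm:tri}
Let $f\in\fG$. If $\int\tau\,d\mu<\infty$, then $f$ has an ergodic physical measure equivalent to Lebesgue. Otherwise $V\ne\emptyset$ and $\{e_j:j\in V\}\subset L(f)\subset\Delta_V$. In that case $\delta_{\xi_j}$ is physical if $V=\{j\}$, and $f$ is non-statistical if $|V|\ge2$.
\end{thm}

Theorems~\ref{thm:formula} and~\ref{thm:tri} imply Theorems~\ref{thmA} and~\ref{thmB}. We write $\approx$ when the ratio of two quantities is bounded above and below.

\begin{exa}[Power laws]
Suppose that $\Pi_i(t,\infty)\sim c_it^{-\alpha_i}$, with exponential tails counted as $\alpha_i=\infty$. Suppose that $\alpha:=\min\alpha_i\le1$, and let $J:=\{i:\alpha_i=\alpha\}$. Then $a_i$ is summable for $i\notin J$.

If $\alpha<1$, then $a_i\approx b_i\approx1$ for $i\in J$, so $L(f)=\Delta_J$. If $\alpha=1$, then all large scales are light, $q(t)$ has a limit $\bar q$, and $a_i\approx b_i\approx1/\log t$ for $i\in J$. So $L(f)$ is the star $\bigcup_{i\in J}\cone{\bar q,\{i\}}$. These are the sets found in \cite{CMT} and \cite{CS}. For $d=2$ we recover the classification of \cite{CL}.
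\end{exa}

\begin{exa}[Flat fixed points]
Let $r>1$, and let $f\in\fT^\infty$ satisfy $|f(x)-x|=\exp(-|\log|x-\xi_i||^r)$ near every $\xi_i$. Comparison with the corresponding differential equation shows that the distances $x_n$ from a backward orbit to $\xi_i$ satisfy $n(x_n-x_{n+1})/x_n\approx(\log n)^{-(r-1)/r}$. Hence all large scales are heavy, $a_i\approx1$, and $b_i\approx(\log t)^{-(r-1)/r}$. So $L(f)$ is the union of the faces of dimension at most $r/(r-1)$. For $d=3$ and $r>2$ it is the boundary of the triangle.
\end{exa}

\subsection{Which sets occur}

\begin{defn}\label{def:cycle}
A \emph{step} at $x\in\Delta$ is a triple $(J,j,\lambda)$ with $j\in J\subset\{1,\dots,d\}$ and $\lambda\in[0,1]$. It takes $x$ to $(1-\lambda)x+\lambda e_j$, and its \emph{shadow} is $\cone{x,J}$.

A \emph{cycle} is a finite succession of steps which returns to its starting point and in which some $\lambda$ is positive. It is \emph{anchored} if some $\lambda$ equals $1$. Its shadow is the union of the shadows of its steps.

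A compact set is \emph{admissible} if it is a Hausdorff limit of shadows of cycles, and \emph{anchored} if these cycles can be taken to be anchored.
\end{defn}

\begin{rem}\label{rem:complex}
A connected union of faces is the shadow of an anchored cycle: walk along its edges with $\lambda=1$, and add its faces by steps with $\lambda=0$.

A star with centre $\bar q$ in the interior of $\Delta$ is admissible: take the cycle with the $d$ steps $(\{i\},i,\eps\bar q_i)$ and let $\eps\to0$. For $d\ge3$ it is not anchored, because the shadow of a cycle which leaves a vertex contains an edge of $\Delta$.
\end{rem}

\begin{thm}\label{thm:nec}
If $f\in\fG$, then $L(f)$ is admissible. If $f\in\fT^3$, then $L(f)$ is anchored.
\end{thm}

\begin{thm}\label{thm:suff}
Let $L$ be admissible and let $f_0\in\fT$ have only neutral fixed points. Then there are maps $f\in\fT$ with $L(f)=L$ arbitrarily $C^1$-close to $f_0$. Moreover:

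1) if $f_0\in\fT^2$, we can take $f\in\fT^2$, and arbitrarily $C^2$-close to $f_0$ if $f_0''(\xi_i)=0$ for all $i$;

2) if $L$ is anchored and $f_0\in\fT^\infty$ is tangent to the identity to infinite order at every $\xi_i$, we can take $f\in\fT^\infty$, with the same tangencies, arbitrarily $C^\infty$-close to $f_0$.
\end{thm}

Theorems~\ref{thm:nec} and~\ref{thm:suff} imply Theorems~\ref{thmC} and~\ref{thmD}.

\section{The Induced Map}\label{sec:induced}

The constants $C,c>0$ may depend on $f$ and on the parameters fixed so far, but never on scales or times. We write $O_d(\eta)$ for a quantity bounded by $\eta$ times a constant depending only on $d$. The closed $\eta$-neighbourhood of a set $L$ is $L^\eta$.

\subsection{The two families}\label{sec:examples}

\begin{lem}\label{lem:thaler}
$\fT\subset\fG$. The constants in \textup{(A1)} depend only on $\inf_Yf'$, the Lipschitz constant of $f'$ and the lengths of the intervals $[jk]$.
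\end{lem}

\begin{proof}
The set $Y$ is at positive distance from the fixed points, so $F'\ge\inf_Yf'>1$. For a branch $\omega=[i\,j^nk]$ the intervals $f(\omega),\dots,f^n(\omega)$ are disjoint. Since $\log f'$ is Lipschitz, $f^{n-l}$ has uniformly bounded distortion on $f^l(\omega)$. Hence
\[
|f^l(x)-f^l(y)|\le C|f^l(\omega)|\,|F(x)-F(y)|\qquad(x,y\in\omega),
\]
and summing over $l$ gives (A1). Finally $|[i\,j^nk]|\approx|[j^nk]|$, which is non-increasing in $n$ because $f'\ge1$. This gives (A2).
\end{proof}

For the maps of \cite{CL}, $Y$ is the set denoted there by $\Delta_0^-\cup\Delta_0^+$, and $F$ consists of the two maps $\widetilde G^\pm$. Their uniform expansion and bounded distortion, which is (A1), are proved in \cite[Section~3]{CLM}. The length of their $n$-th branch is comparable to a power of $n$ or to a geometric sequence, which gives (A2).

\subsection{The sequence of runs}

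Let $\PP$ be normalised Lebesgue measure on $Y$. Let $X_k=(\kappa_k,\tau_k):=(\kappa,\tau)\circ F^{k-1}$, and let $\cF_k$ be the $\sigma$-algebra generated by the branches of $F^k$. The following is a standard property of Gibbs--Markov maps \cite[Chapter~4]{Aar}. We use averages because $F$ has period two when $d=2$.

\begin{prop}\label{prop:mixing}
$F$ has an ergodic invariant density $h$ which is bounded above and below and is Lipschitz on each $[jk]$. For every $\eta>0$ there is $l$ such that, for all $k\ge0$ and all sets $B$,
\begin{equation}\label{eq:mixing}
\Bigl|\frac1l\sum_{n=1}^l\PP(X_{k+n}\in B\mid\cF_k)-\Pi(B)\Bigr|\le\eta\,\Pi(B).
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal D$ be the set of probability densities $\rho$ on $Y$ such that $\rho(x)\le e^{D'|x-y|}\rho(y)$ for $x,y$ in the same $[jk]$, where $D':=D\lambda_0/(\lambda_0-1)$. This set is convex and compact in the uniform norm. By (A1) it is invariant under the transfer operator $P$, and it contains the conditional density of $F^k$ given any atom of $\cF_k$. As $l\to\infty$, every limit point of averages $l^{-1}\sum_{n<l}P^n\rho_l$ with $\rho_l\in\mathcal D$ is fixed by $P$.

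Suppose that a non-negative, piecewise Lipschitz fixed point of $P$ has infimum zero. Then it vanishes at all iterated preimages of some point. These are dense, so it vanishes identically. Hence any fixed point $h\in\mathcal D$ is bounded below. It is unique, as we see by applying the same argument to $h_1-ch_2$ with $c=\inf h_1/h_2$. Thus the averages converge to $h$ uniformly, and uniformly over $\mathcal D$. This gives \eqref{eq:mixing} and ergodicity.
\end{proof}

In particular (A2) holds for $\Pi$, and there is $C_0$ such that
\begin{equation}\label{eq:upper}
\PP(X_{k+1}\in B\mid\cF_k)\le C_0\Pi(B).
\end{equation}
All such conditional estimates also hold with $k$ replaced by a stopping time.

Fix $\eta\in(0,1/2]$. For a function $\varphi\ge0$ of $(\kappa,\tau)$ with mean $\Pi(\varphi)$ and an interval of integers $W$, let
\[
\dev(\varphi,W):=\sup_{W'}\Bigl(\Bigl|\sum_{k\in W'}\varphi(X_k)-|W'|\,\Pi(\varphi)\Bigr|-\eta|W'|\,\Pi(\varphi)\Bigr),
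\]
where $W'$ runs over the finite initial segments of $W$, including the empty one. This quantity is subadditive over adjacent intervals, and it is at most $\sup\varphi$ when $|W|=1$.

\begin{lem}\label{lem:dev}
If $0\le\varphi\le s$ and $W$ begins at $k+1$, then $\PP(\dev(\varphi,W)\ge xs\mid\cF_k)\le Ce^{-cx}$ for all $x>0$. The constants do not depend on $\varphi$, $s$ or $W$.
\end{lem}

\begin{proof}
We may take $s=1$. Choose $l$ for which \eqref{eq:mixing} holds with $\eta/2$, and put $\zeta:=\eta/(4l)$. The sum $\Sigma$ of $\varphi$ over a block of $l$ consecutive indices lies in $[0,l]$, so $e^{\pm\zeta\Sigma}\le1+(\pm\zeta+\zeta^2l)\Sigma$. By \eqref{eq:mixing},
\[
\EE(e^{\pm\zeta\Sigma}\mid\text{past})\le\exp\bigl(\zeta(\pm1+\eta)\,l\,\Pi(\varphi)\bigr).
\]
Multiplying over consecutive blocks gives two positive supermartingales. By the maximal inequality, the supremum over unions of complete blocks exceeds $x$ with probability at most $2e^{-\zeta x}$. An incomplete block adds at most $l$.
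\end{proof}

\subsection{The occupation curve}\label{sec:curve}

From now on $\int\tau\,d\mu=\infty$, unless stated otherwise. Let
\[
S_n:=\sum_{k\le n}\tau_ke_{\kappa_k},\qquad T_n:=|S_n|,\qquad N(t):=\max\{n:T_n\le t\}.
\]
Let $\Gamma$ be the piecewise linear curve with $\Gamma(T_n)=S_n$, and let $\Lambda\subset\Delta$ be the set of limit points of $\Gamma(t)/t$ as $t\to\infty$. It is compact and connected. With $\varphi_t:=\min\{\tau,t\}$ we have
\begin{equation}\label{eq:N}
\tfrac12N(t)\,m(t)\le t+\dev(\varphi_t,[1,N(t)]).
\end{equation}
So $\EE N(t)\le CU(t)$, by Lemma~\ref{lem:dev}. The same lemma gives $\liminf T_n/n\ge m(t)/2$ for every $t$, so $N(t)=o(t)$ almost surely.

The vector $\Gamma(n)$ counts the visits of $f(y),\dots,f^n(y)$ to $I_1,\dots,I_d$. All but $R$ points of a run of type $i$ lie in $[i^R]$, and these intervals shrink to $\xi_i$ by (A0). Since $N(t)=o(t)$, we get $\mathcal L(y)=\{\nu_p:p\in\Lambda\}$ almost surely. Almost every orbit enters $Y$. Therefore \emph{Theorem~\ref{thm:formula} is equivalent to the almost sure equality $\Lambda=L(f)$.}

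\subsection{Changing scale}

The functions $m$ and $U$ are non-decreasing and unbounded, and $U\geq1$. Hence $m(t)/m(s)$ and $U(t)/U(s)$ lie in $[1,t/s]$ for $s\le t$. Since $m(t)-m(t/2)\ge\frac t2\Pi(\tau>t)$,
\begin{equation}\label{eq:heavy}
t\text{ heavy}\quad\Longrightarrow\quad m(t/2)\le\tfrac34m(t).
\end{equation}
By (A2) there is $t_0\geq1$ such that $\Pi_i(2s,4s]\le C\Pi_i(s,2s]$ for $s\ge t_0$. Hence
\begin{equation}\label{eq:doubling}
\Pi_i(s,t]\le C(t/s)^C\,\Pi_i(s,2s]\qquad(t_0\le s\le t).
\end{equation}

\begin{lem}\label{lem:recent}
Given $\theta_0,\eta,H>0$ there is $c>0$ with the following property. If $t_0\le s\le t\le Hs$, $\theta(t)\ge\theta_0$ and $M_i(t)-M_i(s)\ge\eta|M(t)|$, then $b_i(s)\ge c$.
\end{lem}

\begin{proof}
We have $\Pi_i(s,t]\ge\eta|M(t)|/t\ge\eta\theta_0/U(t)\ge\eta\theta_0/(HU(s))$. Now apply \eqref{eq:doubling}.
\end{proof}

\section{Proof of Theorem \ref{thm:formula}}\label{sec:formula}

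We write $L=L(f)$ and prove the two inclusions separately. We use only \eqref{eq:mixing} and (A2), so the result applies to any sequence of excursions with these two properties.

\subsection{No other limit points}

Fix a small $\eta>0$. Let $\varphi_{i,s}:=\tau\,1_{\{\kappa=i,\,\tau\le s\}}$, which has mean $M_i(s)$. For a scale $t$ put
\[
Z_t(W):=\frac{\dev(\varphi_t,W)}t+\sum_{i=1}^d\ \sum_{\text{scales }s\le t}\frac{\dev(\varphi_{i,s},W)}{\sqrt{st}}.
\]
This one quantity controls the short runs for all choices of cut-off at once. The next lemma shows that a large value of $Z_t$ remains unlikely when a few runs are prescribed.

\begin{lem}\label{lem:joint}
For $0\le r\le d$, distinct indices $k_1,\dots,k_r\le n$, sets $B_1,\dots,B_r$ and $z>0$,
\[
\PP\bigl(Z_t([1,n])>z,\ X_{k_1}\in B_1,\dots,X_{k_r}\in B_r\bigr)\le Ce^{-cz}\,\Pi(B_1)\cdots\Pi(B_r).
\]
\end{lem}

\begin{proof}
$Z_t$ is a combination of the variables $\dev(\varphi_t,W)/t$ and $\dev(\varphi_{i,s},W)/s$. The coefficients are $1$ and $\sqrt{s/t}$, and their sum is at most $1+4d$. By Lemma~\ref{lem:dev} and Jensen's inequality, $\EE(e^{cZ_t(W)}\mid\cF_k)\le C$ whenever $W$ begins at $k+1$.

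Removing $k_1,\dots,k_r$ from $[1,n]$ leaves at most $d+1$ intervals. If $Z_t([1,n])>z$, then by subadditivity $Z_t>z/(d+1)-(1+4d)$ on one of them. Condition successively on the past, using the exponential bound on that interval and \eqref{eq:upper} at each of $k_1,\dots,k_r$.
\end{proof}

The second lemma is the convergent half of the test in \cite{Eri,ATZ}.

\begin{lem}\label{lem:vertex}
If $\{j\}\notin\cC$, then almost surely only finitely many $n$ satisfy $\kappa_{n+1}=j$ and $\tau_{n+1}>T_n$.
\end{lem}

\begin{proof}
By \eqref{eq:upper}, the expected number of such $n$ is at most
\[
C_0\int\sum_{n\ge0}\PP(T_n<x)\,d\Pi_j(x)\le C\int U\,d\Pi_j\le C\Bigl(1+\sum_tb_j(t)\Bigr)<\infty.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:upper}
Almost surely $\Lambda\subset L$.
\end{prop}

\begin{proof}
\emph{Step 1: the random cut-off.} Given a scale $t$, write $N=N(t)$. Let $z=z(t)$ be the least power of two with $z\ge\max\{Z_t([1,N]),\,d/\eta\}$. By \eqref{eq:N}, $N+1\le4zU(t)$. Unless $z$ takes its least possible value we have $Z_t([1,N])>z/2$. So Lemma~\ref{lem:joint} gives $\PP(z(t)=z)\le Ce^{-cz}$.

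For each $z$ there are at most $C\log z$ scales $t<t_0z^9$. By the Borel--Cantelli lemma, almost surely $z(t)^{-9}t\ge t_0$ for all large $t$. We consider only such $t$.

Let $s=s(t,z)$ be the largest light scale in $[z^{-9}t,z^{-4}t]$ if there is one, and let $s=z^{-9}t$ otherwise. In the second case $s$ is heavy, and \eqref{eq:heavy} gives $m(s)\le(3/4)^{5\log_2z}m(t)\le z^{-2}m(t)$. Thus
\begin{equation}\label{eq:nodrift}
s\text{ heavy}\quad\Longrightarrow\quad N|M(s)|\le4t/z\le4\eta t.
\end{equation}
Let $J=J(t)$ be the set of types of the runs of length greater than $s$ among the first $N+1$ runs.

\emph{Step 2: the position of the curve.} We have $s\le\eta t$ and $\dev(\varphi_{i,s},[1,N])\le z\sqrt{st}\le\eta t/d$. Let $x\in[t/2,t]$ and $n=N(x)$. The runs of length at most $s$ among the first $n$ add up to a vector of norm at most $t$. This vector differs from $nM(s)$ by at most $\eta n|M(s)|+\eta t$. Hence $n|M(s)|\le3t$ and
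\[
\Gamma(x)=nM(s)+v+O_d(\eta)\,t,
\]
where $v\ge0$ is supported on $J$. If $s$ is light, $\Gamma(x)/x$ is therefore within $O_d(\eta)$ of $\cone{q(s),J}$. If $s$ is heavy, \eqref{eq:nodrift} shows that $J\ne\emptyset$ and that $\Gamma(x)/x$ is within $O_d(\eta)$ of $\Delta_J$.

Call a pair $(s,J)$ \emph{bad} in the following two cases, and give it the weight $\tilde w(s,J)$ indicated:
\begin{itemize}
\item $s$ is light and $\cone{q(s),J}\not\subset L^\eta$, with $\tilde w(s,J):=w_J(s)$;
\item $s$ is heavy and $\emptyset\ne J\notin\cC$, with $\tilde w(s,J):=w_J^*(s)$.
\end{itemize}
The bad pairs have finite total weight. In the second case this is the definition of $\cC$. In the first case $q(s)$ lies in the compact set of points at distance at least $\eta$ from $K_J$. By the definition of $K_J$, this set is covered by finitely many balls which carry finite weight.

\emph{Step 3: bad pairs occur finitely often.} Fix $t$, $z$ and $J$ such that $(s,J)$ is bad, where $s=s(t,z)$, and consider the event $\{z(t)=z,\ J(t)=J\}$. Suppose first that $J\ne\emptyset$. The first $N$ runs have length at most $t$. So on this event there is $j\in J$ such that, among the first $4zU(t)$ runs, there is one of type $j$ longer than $s$, and there is one of each type $i\in J\setminus\{j\}$ with length in $(s,t]$.

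We sum Lemma~\ref{lem:joint} over the positions of these runs, and use \eqref{eq:doubling}, $t/s\le z^9$ and $U(t)\le z^9U(s)$. The probability of the event is at most
\[
Ce^{-cz}\bigl(4zU(t)\bigr)^{|J|}\sum_{j\in J}\Pi_j(s,\infty)\prod_{i\in J\setminus\{j\}}\Pi_i(s,t]\le Cz^Ce^{-cz}\,w_J(s).
\]
The final bound also holds for $J=\emptyset$, by Step 1.

If $s$ is heavy and $J=\{j\}$, Lemma~\ref{lem:vertex} allows us to discard the part of the event where $\kappa_{N+1}=j$ and $\tau_{N+1}>t$, since almost surely this happens for only finitely many $t$. On the remainder the long run has length in $(s,t]$, and we obtain the same bound with $b_j(s)$ in place of $w_J(s)$.

So in every case the bound is $Cz^Ce^{-cz}\tilde w(s,J)$. For fixed $z$, each $s$ arises from at most $C\log z$ scales $t$. The sum over $t$, $z$ and $J$ is therefore finite. Almost surely, the pair $(s,J(t))$ is bad for only finitely many $t$, and by Step 2 the set $\Lambda$ lies within $O_d(\eta)$ of $L$. Since $L$ is closed, we conclude by letting $\eta\to0$.
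\end{proof}

\subsection{Every point of $L$ is a limit point}

We first show how to produce one prescribed run, and then how to produce the drift.

\begin{lem}\label{lem:run}
Let $\eta\in(0,1)$. There is $c>0$ such that, for all large $t$, all $B\subset\{\tau>2\eta t\}$ and all $k$, the following has conditional probability at least $cU(t)\Pi(B)$ given $\cF_k$: there is $n\le U(t)$ with $X_{k+n}\in B$ and $T_{k+n-1}-T_k\le2\eta t$.
\end{lem}

\begin{proof}
Take $l$ for which \eqref{eq:mixing} holds with $1/2$ in place of $\eta$. Divide the indices after $k$ into blocks of length $l$, and consider the first $\lfloor\eta U(t)/(4l)\rfloor$ blocks. The sum of $\varphi_t$ over these blocks has conditional mean at most $3\eta t/8$. So, for each of them, the runs between $k$ and that block have total length at most $\eta t$ with probability at least $1/2$.

Given the past, consider the event that the block contains a run in $B$ preceded within the block only by runs of length at most $\eta t/l$. By \eqref{eq:mixing} and \eqref{eq:upper}, its probability is at least
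\[
\tfrac l2\Pi(B)-l^2C_0^2\,\Pi(\tau>\eta t/l)\,\Pi(B)\ge\tfrac l4\Pi(B)
\]
for large $t$. The run in question is the first one after $k$ which is longer than $2\eta t$. So the events obtained for different positions are disjoint, and we may add their probabilities.
\end{proof}

\begin{lem}\label{lem:drift}
Let $\theta_0,\eta\in(0,1)$. There are $c,C>0$ and a finite set of numbers $\delta\in(0,\eta]$ with the following property. For each large scale $t$ with $\theta(t)\ge\theta_0$, one of these $\delta$ is such that, for all $k$, with conditional probability at least $c$ given $\cF_k$ there is $n\le CU(t)$ with
\[
|S_{k+n}-S_k-\delta t\,q(t)|\le6d\eta\,\delta t.
\]
\end{lem}

\begin{proof}
Let $H\ge1/\eta$ be a large power of two. Among the $H^2$ intervals $(H^{-2r-2}t,H^{-2r}t]$ with $0\le r<H^2$, there is one, say $(s,H^2s]$, with $|M(H^2s)-M(s)|\le H^{-2}|M(t)|$. Put $t'=\delta t:=Hs$ and $n_0:=\lfloor t'/|M(t)|\rfloor\le U(t)/\theta_0$. Then
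\[
n_0\,\Pi(\tau>s)\le\frac{Hs}{|M(t)|}\Bigl(\frac{|M(t)|}{H^2s}+\frac{m(t)}{H^2s}\Bigr)\le\frac2{H\theta_0}.
\]
If $H$ is large enough, \eqref{eq:upper} and Lemma~\ref{lem:dev} show that the following holds with probability at least $1/2$: none of the next $n_0$ runs is longer than $s$, and their sum is within $(d+1)\eta t'$ of $n_0M(s)$. For large $t$, the vector $n_0M(s)$ is within $m(t)\le\eta t'$ of $t'M(s)/|M(t)|$.

Let $v:=(M(t)-M(t'))/|M(t)|$, so that $q(t)$ is within $\eta$ of $M(s)/|M(t)|+v$. If $v_i\ge3\eta$, then $b_i(t')\ge c$ by Lemma~\ref{lem:recent}. By (A2), $U(t')\,\Pi_i((v_i-\eta)t',v_it']$ is then bounded below. We apply Lemma~\ref{lem:run} at scale $t'$ to add a run with type $i$ and length in this interval, once for each such $i$. Each $i$, whether or not it is used, contributes an error of at most $3\eta t'$. The total error is at most $(4d+3)\eta t'$.
\end{proof}

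We use the following form of the Borel--Cantelli lemma \cite{KS}. If $\sum\PP(A_n)=\infty$ and $\PP(A_n\cap A_{n'})\le C\PP(A_n)\PP(A_{n'})$ for $n\ne n'$, then infinitely many $A_n$ occur with probability at least $1/C$.

\begin{prop}\label{prop:lower}
1) Let $\theta_0>0$ and $q\in\Delta$. Suppose that, for every $\eta>0$, the sum of $w_J(t)$ over the scales with $\theta(t)\ge\theta_0$ and $|q(t)-q|<\eta$ is infinite. Then $\cone{q,J}\subset\Lambda$ almost surely.

2) If $J\in\cC$, then $\Delta_J\subset\Lambda$ almost surely.
\end{prop}

\begin{proof}
1) Since $\Lambda$ is closed, it suffices to treat one point $p=p_0q+\sum_{i\in J}p_ie_i$ with positive coefficients adding up to $1$. Let $\eta$ be much smaller than all the coefficients.

There is a set $\mathcal T$ of scales on which $\theta(t)\ge\theta_0$, $|q(t)-q|<\eta$, the number $\delta$ of Lemma~\ref{lem:drift} is constant, and
\[
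\sum_{t\in\mathcal T}a_j(t)\prod_{i\in J\setminus\{j\}}b_i(t)=\infty
\]
for some fixed $j\in J$. If $J=\emptyset$, the summand is $1$ and no runs are prescribed below. Put $t':=\delta t/p_0\le t$ and
\begin{gather*}
B_j(t):=\{j\}\times(t,\infty),\qquad B_i(t):=\{i\}\times((p_i-\eta)t',p_it']\quad(i\in J\setminus\{j\}),\\
Q(t):=\prod_{i\in J}U(t)\,\Pi(B_i(t)).
\end{gather*}
By (A2), $\sum_{\mathcal T}Q(t)=\infty$.

Let $A_t$ be the event that first the event of Lemma~\ref{lem:drift} occurs, and then, starting each time from the first index of success, the event of Lemma~\ref{lem:run} occurs at scale $t'$ for each of the sets $B_i(t)$, with $B_j(t)$ last. Then $\PP(A_t)\ge cQ(t)$. On $A_t$, consider the moment when the last run has lasted $p_jt'$, or the end of the drift if $J=\emptyset$. At that moment $\Gamma/|\Gamma|$ is within $O_d(\eta)$ of $p$.

On $A_t$ the prescribed runs have indices at most $CU(t)$. Those of type $i\ne j$ have length in $[ct,t]$, and the one of type $j$ starts at a time in $[ct,2t]$. Pass to a subset of $\mathcal T$ whose consecutive elements have a large ratio and on which $\sum Q$ still diverges. For $s\ne t$ in this subset, the $2|J|$ runs prescribed by $A_s$ and $A_t$ are then distinct. Summing \eqref{eq:upper} over their positions gives
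\[
\PP(A_s\cap A_t)\le CQ(s)Q(t)\le C'\PP(A_s)\PP(A_t).
\]
Hence $\dist(p,\Lambda)=O_d(\eta)$ with probability at least $1/C'$.

The same argument, with the same constants, applies to $(X_{k+n})_{n\ge1}$ conditionally on $\cF_k$. Removing $k$ runs does not change $\Lambda$. By L\'evy's zero--one law the probability is therefore one. Now let $\eta\to0$.

2) If $|J|\ge2$, repeat the argument with $p_0=0$ and $t'=t$, omitting the drift. The last run still starts after time $ct$, because it is preceded by another prescribed run. If $J=\{j\}$, use only Lemma~\ref{lem:run}, with $B_j(t)=\{j\}\times(t,2t]$ and $Q=b_j$, and look at the end of the run. The runs prescribed at different scales are distinct because their lengths differ.
\end{proof}

Applying Proposition~\ref{prop:lower} with $\theta_0=1/2$ to a countable dense subset of each $K_J$ gives $L\subset\Lambda$ almost surely. Together with Proposition~\ref{prop:upper}, this proves Theorem~\ref{thm:formula}.\qed

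\medskip
We record a deterministic consequence.

\begin{cor}\label{cor:threshold}
$L$ is connected. For all $\theta_0,\eta>0$ and all $J$, the sum of $w_J(t)$ over the scales with $\theta(t)\ge\theta_0$ and $\cone{q(t),J}\not\subset L^\eta$ is finite.
\end{cor}

\begin{proof}
We have $L=\Lambda$ almost surely, and $\Lambda$ is connected. If the sum were infinite, compactness would give a point $q$ which satisfies the hypothesis of Proposition~\ref{prop:lower}(1) and has $\cone{q,J}\not\subset L$. This contradicts $L=\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:tri}}

If $\int\tau\,d\mu<\infty$, then $\sum_{n\ge0}f^n_*(\mu|\{\tau>n\})$ is a finite ergodic invariant measure equivalent to Lebesgue, and Birkhoff's theorem applies. Suppose now that $\int\tau\,d\mu=\infty$. The vertices $e_j$ with $j\in V$ belong to $L(f)$ by definition. We fix $j\notin V$ and show that $p_j=0$ for all $p\in L(f)$.

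We have $2m(t)-m(2t)\ge|M(t)|$, and hence $U(2t)-U(t)\ge U(t)\theta(t)/2$. Also $b_i(t)\le2\theta(2t)$. Therefore $\sum_{t\le t'}U(t)(\theta(t)+b_i(t))\le CU(t')$. Since $a_j(t)=U(t)\sum_{t'\ge t}b_j(t')/U(t')$, we obtain
\[
\sum_ta_j(t)\bigl(\theta(t)+b_i(t)\bigr)\le C\sum_{t'}b_j(t')<\infty .
\]
It follows that $J\notin\cC$ and $K_J=\emptyset$ whenever $j\in J$. Moreover
\[
\frac{M_j(t)}{m(t)}\le\frac{M_j(1)}{m(t)}+2\sum_{s<t}b_j(s)\frac{m(s)}{m(t)}\to0
\]
by dominated convergence. So $q_j=0$ for every point $q$ of every $K_J$. Thus $L(f)\subset\Delta_V$, and $V\ne\emptyset$ because $L(f)\ne\emptyset$. The remaining statements follow from Theorem~\ref{thm:formula}.\qed

\section{Proof of Theorem \ref{thm:nec}}

\subsection{Closing an infinite path}

By a \emph{move} we mean a step $(\{j\},j,\lambda)$. It acts on $\Delta$ as an affine contraction with ratio $1-\lambda$.

\begin{lem}\label{lem:closing}
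Let $L$ be compact. Suppose that for every $\eps>0$ there is an infinite path $x_0,x_1,\dots$ of moves, with $\sum\lambda_k=\infty$, such that:

a) the shadows of all the moves lie in $L^\eps$;

b) every $p\in L$ is, for infinitely many $k$, within $\eps$ of a set $\cone{x_k,J}$ contained in $L^\eps$.

\noindent Then $L$ is admissible. If also $x_k$ is within $\eps$ of a vertex for infinitely many $k$, then $L$ is anchored.
\end{lem}

\begin{proof}
Choose $k_1<k_2$ such that $|x_{k_1}-x_{k_2}|<\eps$, the moves in between have total ratio at most $1/2$, and b) is realised in between for every point of a finite $\eps$-net of $L$. The composition of these moves has a fixed point within $2\eps$ of $x_{k_1}$. Its orbit is a cycle which stays within $2\eps$ of the path. Insert steps with $\lambda=0$ for the non-empty sets $J$ supplied by b). The shadow of the resulting cycle is within Hausdorff distance $4\eps$ of $L$.

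For the last statement, take $x_{k_1}$ and $x_{k_2}$ within $\eps$ of the same vertex. Start from that vertex, and return to it by a final move with $\lambda=1$.
\end{proof}

\subsection{Construction of the path}

Let $L=L(f)$. If all large scales are heavy, then $L$ is a connected union of faces, and it is anchored by Remark~\ref{rem:complex}. So we assume that there are infinitely many light scales.

Fix a small $\eta>0$, and choose $R$ with $(3/4)^R\le\eta$. A \emph{gap} is a maximal block of more than $R$ consecutive heavy scales. We have $\theta(2t)\ge\theta(t)/2$. So, after the first light scale, $\theta\ge\theta_0:=2^{-R-1}$ outside the gaps and at the first scale of each gap.

We start the path at $q(t)$ for a very large light scale $t$. It will pass within $O_d(\eta)$ of $q(t)$ for every later scale with $\theta(t)\geq\theta_0$ of the two kinds just mentioned. Outside the gaps it follows the drift, and across the gaps it follows edges of $\Delta$.

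\subsubsection{Outside the gaps}
Let $t$ lie outside the gaps. Adding the coordinates of $M(2t)-M(t)$ to $M(t)$ one at a time takes $q(t)$ to $q(2t)$ in $d$ moves. The move towards $e_i$ has $\lambda\le2b_i(t)/\theta_0$. Let $J(t):=\{i:b_i(t)\ge\eta\theta_0\}$. All the intermediate points are within $O_d(\eta)$ of $\cone{q(t),J(t)}$. So the shadow of the move towards $e_i$ lies within $O_d(\eta)$ of $\cone{q(t),J(t)\cup\{i\}}$.

We omit this move if $\cone{q(t),J(t)\cup\{i\}}\not\subset L^\eta$. Since $w_{J(t)\cup\{i\}}(t)\ge(\eta\theta_0)^db_i(t)$, Corollary~\ref{cor:threshold} shows that the omitted moves have a finite sum of parameters $\lambda$. Starting late enough, we may assume that this sum is less than $\eta$. Moves are contractions, so the omissions displace the path by at most $2\eta$ in total.

\subsubsection{Across a gap}
Consider the graph on $\{1,\dots,d\}$ whose edges are the two-element members of $\cC$. For a connected component $A$ let $\sigma_A(t):=\Pi(\kappa\in A,\tau>t)/\Pi(\tau>t)$. If $t$ and $2t$ are heavy, then $\Pi(\tau>t)\ge1/(2U(t))$ and $\Pi(\tau>2t)\ge1/(4U(t))$. Putting the two fractions over a common denominator gives
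\[
|\sigma_A(2t)-\sigma_A(t)|\le8\sum_{i\in A,\ j\notin A}w_{\{i,j\}}(t).
\]
The right hand side is summable over $t$.

Now take a late gap, with first scale $t_1$ and last scale $t_2$, and choose $A$ with $\sigma_A(t_1)\ge1/d$. Then $\sigma_A\ge1/(2d)$ throughout the gap. So for every $t$ in the gap there is $j(t)\in A$ with
\begin{equation}\label{eq:jt}
a_{j(t)}(t)\ge1/(4d^2).
\end{equation}
By Corollary~\ref{cor:threshold}, $\cone{q(t_1),\{j(t_1)\}}\subset L^\eta$ for all but finitely many gaps. We move to the vertex $e_{j(t_1)}$ with $\lambda=1$. We then visit every vertex of $A$ along edges of the graph, which lie in $L$, and finish at $e_{j'}$, where $j':=j(t_2)$.

To leave the gap, let $t:=2t_2$, which is light, and $s:=2^{-R}t_2$. By \eqref{eq:heavy}, $|M(s)|\le\eta\, m(t)\le2\eta|M(t)|$. Hence $q(t)$ is within $O_d(\eta)$ of $\Delta_J$, where
\begin{equation}\label{eq:J}
J:=\{i:M_i(t)-M_i(s)\ge\eta|M(t)|\}\ne\emptyset.
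\end{equation}
By Lemma~\ref{lem:recent}, $b_i(s)\ge c$ for $i\in J$. Also $a_{j'}(s)\ge2^{-R}a_{j'}(t_2)$. So $w^*_{J\cup\{j'\}}(s)$ is bounded below, and therefore $J\cup\{j'\}\in\cC$ for all but finitely many gaps. Using $|J|$ moves inside this face, we go from $e_{j'}$ to a point within $O_d(\eta)$ of $q(t)$. The path has passed through a vertex, so errors do not accumulate from one gap to the next.

\subsubsection{Verification of the hypotheses}
We check the hypotheses of Lemma~\ref{lem:closing} with $\eps=O_d(\eta)$. Condition a) holds by construction. If there are infinitely many gaps, then clearly $\sum\lambda_k=\infty$. Otherwise this follows from $|M(t)|\to\infty$, because the omitted moves have a finite sum.

Condition b) holds on $\cone{q,J}$ for $q\in K_J$, since $q$ is a limit point of $q(t)$ along light scales. Now let $J\in\cC$. If $\sum w_J^*$ diverges outside the gaps, Corollary~\ref{cor:threshold} gives infinitely many $t$ outside the gaps with $\Delta_J\subset\cone{q(t),J}\subset L^\eta$, as required.

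Otherwise $\sum w_J^*$ diverges on the gaps. Since $w_J^*\le d\sum_{i\in J}b_i$, there are $i\in J$ and $j$ such that $\sum b_i(t)$ diverges over the scales $t$ in gaps with $j(t)=j$. By \eqref{eq:jt}, either $i=j$ or $\{i,j\}\in\cC$. So $i\in A$ for infinitely many gaps. The path then visits $e_i$ infinitely often, and $\cone{e_i,J}=\Delta_J$. This proves that $L$ is admissible.

\subsection{Maps of class $C^3$}

Let $f\in\fT^3$. Suppose first that $f''\ne0$ at every neutral fixed point. Since $f'\ge1$, these points are endpoints of $[0,1]$. The other fixed points have exponential tails, so $V\subset\{1,d\}$. By Theorem~\ref{thm:tri} and connectedness, $L=\Delta_V$, which is anchored.

Otherwise $|f(x)-x|\le C|x-\xi_i|^3$ near some $\xi_i$. Then $\Pi_i(t,\infty)\ge ct^{-1/2}$ and $m(t)\ge c\sqrt t$. If there are infinitely many gaps, the path visits a vertex infinitely often, as Lemma~\ref{lem:closing} requires.

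If there are finitely many gaps, then $\theta(t)\ge\theta_0$ and $|M(t)|\ge c\sqrt t$ for all large scales. So there is $R'$ such that $|M(s)|\le\eta|M(t)|$ for infinitely many $t$, where $s:=2^{-R'}t$. For these $t$ define $J$ by \eqref{eq:J}. As before, $q(t)$ is within $O_d(\eta)$ of $\Delta_J$, and $J\in\cC$ once $t$ is large. At each such scale we insert a detour to a vertex of $\Delta_J$ and back, inside $\Delta_J$, to within $O_d(\eta)$ of $q(t)$. Lemma~\ref{lem:closing} then shows that $L$ is anchored.\qed

\section{Proof of Theorem \ref{thm:suff}}\label{sec:construction}

We first convert a sequence of cycles into a sequence of vectors, and these vectors into tails. We then construct a map with these tails and compute its limit set.

\subsection{From cycles to vectors}

Let $\mathcal P_n$ be cycles whose shadows converge to $L$, chosen to be anchored if $L$ is anchored. Passing to a subsequence, we may assume that their starting points satisfy $|x^{(n)}-x^{(n+1)}|\le1/n$.

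We define vectors $V_1:=(1,\dots,1)$ and $V_{k+1}:=V_k+v_k$, where $v_k\ge0$ is supported on a set $J_k$. We write $y_k:=V_k/|V_k|$. In \emph{stage} $n$ we go round $\mathcal P_n$ many times. Each step $(J,j,\lambda)$ is carried out by two operations:
\begin{itemize}
\item a \emph{marking}, with $J_k:=J$ and $v_k:=\eps_n|V_k|\sum_{i\in J}e_i$;
\item a \emph{move}, with $J_k:=\{j\}$, and with $v_k:=\frac\lambda{1-\lambda}|V_k|e_j$ if $\lambda<1$ and $v_k:=e^{k^6}|V_k|e_j$ if $\lambda=1$.
\end{itemize}

The composition of the steps of $\mathcal P_n$ contracts towards $x^{(n)}$ with some ratio $\varrho_n<1$. A marking changes $y_k$ by at most $2d\eps_n$, and a move imitates its step with error at most $2e^{-k^6}$. We choose $\eps_n\le1/n$ so small, and let stage $n\ge2$ begin so late, that the total error in one lap is at most $(1-\varrho_n)/(2n)$. With enough laps, stage $n$ ends within $1/n$ of $x^{(n)}$. So, for large $n$, the points $y_k$ of stage $n$ follow $\mathcal P_n$ to within $O(1/n)$.

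We also use at least $\eps_n^{-d}$ laps in stage $n$. Finally, by lengthening stage $n-1$, we arrange that all indices $k$ of stage $n$ satisfy three conditions: $\eps_n\ge k^{-1/2}$; the laps of $\mathcal P_{n-1}$ and $\mathcal P_n$ have fewer than $k/4$ operations; and $|v_k|\le e^{k^6}|V_k|$. Write $\eps(k):=\eps_n$ for $k$ in stage $n$. We have obtained the following properties.

\begin{description}
\item[(P1)] For every $\eta>0$, $\cone{y_k,J_k}\subset L^\eta$ for all large $k$.
\item[(P2)] For all $p\in L$ and $\eta>0$, the sum of $\eps(k)^d$ over the markings $k$ with $\dist(p,\cone{y_k,J_k})<\eta$ is infinite.
\item[(P3)] For large $k$, $|V_k|\ge e^{\sqrt k/2}$ and $|V_{k+1}|\le2e^{k^6}|V_k|$. In the anchored case, $|V_k|\ge e^{(k/2)^6}$.
\end{description}

\subsection{Construction of the map}

Let $B(t):=\exp(-\sqrt{\log t})$ in the anchored case, and $B(t):=(\log t)/t$ otherwise. For large $t$ define
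\[
G_i(t):=B(t)+\sum_kv_{k,i}\frac{t_k}{(t+t_k)^2},\qquad\text{where }t_k:=e^{k^2}|V_{k+1}|.
\]
The series converges because $|v_k|/t_k\le e^{-k^2}$. Each summand, and hence $G=G_i$, satisfies for large $t$
\begin{equation}\label{eq:symbol}
G'<0<G'',\qquad |G'|\le2G/t,\qquad |G^{(n)}|\le C_nt^{1-n}|G'|\quad(n\ge1).
\end{equation}

\subsubsection{The local model}
For $r_i>0$ define $g$ near $\xi_i$ by $g(\xi_i):=\xi_i$ and
\[
g(\xi_i\pm r_iG_i(t)):=\xi_i\pm r_iG_i(t-1).
\]
At this point $g'=G'(t-1)/G'(t)>1$. By \eqref{eq:symbol}, the $n$-th derivative of $\log|G'|$ is $O(t^{-n})$ for $n\ge1$. So the $n$-th derivative of $g'-1$ with respect to $t$ is $O(t^{-1-n})$ for $n\geq0$. Since $d/dx=\pm(r_iG')^{-1}d/dt$ and $|G'|\ge|B'|$, induction gives
\[
\Bigl|\frac{d^n}{dx^n}(g'-1)\Bigr|\le C_n\,t^{-1}\bigl(t|B'(t)|\bigr)^{-n}.
\]
If $B=(\log t)/t$, this tends to zero for $n\le1$. Then $g$ is $C^2$, with $g'(\xi_i)=1$ and $g''(\xi_i)=0$. In the anchored case $t|B'(t)|=t^{-o(1)}$, so the bound tends to zero for every $n$. Then $g$ is $C^\infty$ and tangent to the identity to infinite order.

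\subsubsection{Gluing}
Let $\chi$ be a smooth cut-off function equal to $1$ near $0$, and let $\chi_\rho(x):=\chi((x-\xi_i)/\rho)$. On each side of $\xi_i$ in $I_i$, fix a smooth bump function $\omega$ of integral $1$ supported in the interior of that side. Define $f=f_{r,\rho}$ on that side by $f(\xi_i):=\xi_i$ and
\[
f':=f_0'+\chi_\rho\,(g'-f_0')-\omega\int\chi_\rho\,(g'-f_0').
\]
For small $\rho$ we have $f\in\fT$, and $f=g$ near $\xi_i$.

Let $\rho\to0$, with $r=(r_1,\dots,r_d)$ in a compact subset of $(0,\infty)^d$. Since $g'-f_0'=O(|x-\xi_i|)$, we have $f\to f_0$ in $C^1$, uniformly in $r$, and the Lipschitz constants of $f'$ stay bounded. The map $f$ is $C^2$ if $f_0$ is. If also $f_0''(\xi_i)=0$, then $g'-f_0'$ vanishes to first order at $\xi_i$ and the convergence is in $C^2$. Under the hypotheses of part 2) it vanishes to infinite order, and the convergence is in $C^\infty$.

\subsubsection{Adjusting the constants}
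Let $s_i\in\{1,2\}$ be the number of sides of $\xi_i$ in $I_i$, and let $\psi_j$ be the inverse branches of $f$. For large $n$, the endpoints of $[i^n]$ other than $\xi_i$ have the form $\xi_i\pm r_iG_i(n+c_\pm)$. Using \eqref{eq:symbol} we get
\[
\Pi_i(t,\infty)\sim s_ir_i\gamma_i(f)\,G_i(t),\qquad \Pi_i(\{n\})\approx|G_i'(n)|,\qquad\text{where }\gamma_i(f):=\sum_{j\ne i}h(\psi_j\xi_i)\,\psi_j'(\xi_i).
\]

The numbers $\gamma_i(f)$ are continuous under $C^1$ convergence in $\fT$ with bounded Lipschitz constants of $f'$. Indeed, by Lemma~\ref{lem:thaler} the densities $h$ are then uniformly bounded and uniformly Lipschitz on the intervals $[jk]$. The endpoints of these intervals converge, and the induced maps converge almost everywhere. So every limit of the densities is invariant for the limiting induced map, and the uniqueness shown in the proof of Proposition~\ref{prop:mixing} applies.

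Put $r_i^0:=1/(s_i\gamma_i(f_0))$. For small $\rho$, the map $r\mapsto\bigl(1/(s_i\gamma_i(f_{r,\rho}))\bigr)_i$ is continuous and sends the box $\prod_i[r_i^0/2,2r_i^0]$ into itself. By Brouwer's theorem it has a fixed point. For this $r$, the map $f=f_{r,\rho}$ satisfies
\begin{equation}\label{eq:tails}
\Pi_i(t,\infty)\sim G_i(t),\qquad \Pi_i(t,2t]\approx G_i(t)-G_i(2t).
\end{equation}
In particular $\int\tau\,d\mu=\infty$.

\subsection{The limit set of $f$}

The intervals $W_k:=[e^{k^2-k}|V_k|,\,e^{k^2+k}|V_{k+1}|)$ tile a half-line. By (P3), $W_k$ contains $O(k^6)$ scales, and $\log t=O(k^7)$ on $W_k$. Let $t\in W_k$ with $k$ large.

The term of index $l$ in $G=(G_i)_i$ contributes $v_l\,t/(t+t_l)$ to $\int^tG$. It contributes at most $|v_l|\min\{t/t_l,\,t_l/t\}$ to $t|G(t)|$. We estimate the terms other than $l=k$.

\begin{itemize}
\item For $l<k$ we have $t_l\le e^{1-k}t$. These terms contribute $V_k+o(|V_k|)$ to $\int^tG$, and $O(e^{-k}|V_k|)$ to $t|G(t)|$. Together with the term $l=k$, they give $m(t)\ge c|V_k|$ and $m(t)\ge c|V_{k+1}|\min\{1,t/t_k\}$. Hence $U(t)\le Ce^{k^2+k}$.
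\item The terms $l>k$ contribute at most $t\sum_{l>k}e^{-l^2}=O(e^{-k})\,m(t)$ to both quantities.
\item The term $B$ contributes $O(k^{-8})\,m(t)$ to both. If $B=(\log t)/t$, this is because $(\log t)^2=O(k^{14})$ and $m(t)\ge ce^{\sqrt k/2}$. In the anchored case it is because $\int^tB\le CtB(t)$ and $B(t)U(t)\le Ce^{-k^3/8+k^2+k}$.
\end{itemize}

Now $M_i(t)=\int_0^t\Pi_i(x,\infty)\,dx-t\,\Pi_i(t,\infty)$. So \eqref{eq:tails} gives, uniformly for $t\in W_k$,
\begin{gather}
m(t)\sim|V_k|+\frac t{t+t_k}|v_k|,\qquad M(t)=V_k+\Bigl(\frac t{t+t_k}\Bigr)^2v_k+o(m(t)),\label{eq:M}\\
a_i(t)=O(k^{-8})\quad\text{for }i\notin J_k.\label{eq:inactive}
\end{gather}

By \eqref{eq:inactive}, the sum of $w_J(t)$ over all $t\in W_k$ and all $k$ with $J\not\subset J_k$ is finite. So if $J\in\cC$, then $J\subset J_k$ for infinitely many $k$, and $\Delta_J\subset L$ by (P1). If $q\in K_J$, then $q$ is a limit of points $q(t)$ with $t\in W_k$ light and $J\subset J_k$. By \eqref{eq:M}, these points are within $o(1)$ of $\cone{y_k,J_k}$. So $\cone{q,J}\subset L$, again by (P1). Thus $L(f)\subset L$.

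Conversely, let $k$ be a large marking and let $t$ be the scale in $[t_k,2t_k)$. Since $|v_k|=o(|V_k|)$, \eqref{eq:M} shows that $t$ is light and that $q(t)=y_k+o(1)$. By \eqref{eq:tails}, $b_i(t)\ge c\,\eps(k)$ for $i\in J_k$, so $w_{J_k}(t)\ge c\,\eps(k)^d$. Given $p\in L$ and $\eta>0$, property (P2) and compactness now provide a set $J$ and a point $q\in K_J$ with $\dist(p,\cone{q,J})\le\eta$. Since $L(f)$ is closed, $L\subset L(f)$. Hence $L(f)=L$, and Theorem~\ref{thm:suff} is proved.\qed

\end{document}
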